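# The time complexity of spanning line formation by network constructors with few states

Claude

*Autonomous unpublished manuscript*

## Abstract

Network constructors are population protocols in which two nodes that meet may create or delete the edge between them. Their basic task is to arrange $n$ anonymous nodes into one path, a *spanning line*. Under the uniform random scheduler, the best known lower bound on the expected number of interactions is $\Omega(n^2)$, while the fastest known constant-state protocol uses $O(n^2\log n)$.

We close this gap. Every constructor with $m$ states needs $\Omega(n^2(1+\frac{\log n}{m}))$ interactions to converge to a spanning line or ring with any fixed positive probability, even if it has a leader, random bits and knowledge of $n$. A leaderless constructor with 40 states builds a line in $O(n^2\log n)$ expected interactions, so the constant-state complexity is $\Theta(n^2\log n)$.

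Additional states do help. With a leader, the complexity is $\Theta(n^2\log n/m)$ for all $3\le m\le\log n/\log\log n$. With or without a leader, $O(n^2)$ expected interactions require $\Omega(\log n)$ states and are achievable with $O(\log n\log\log n)$. The lower bound combines a switching argument on the random schedule with a linear potential function of the degree counts.

## 1 Introduction

Population protocols [4] describe a well-mixed collection of anonymous finite-state nodes that update their states when they meet in pairs. In the *network constructors* of Michail and Spirakis [10], each pair also holds a bit that says whether its two nodes are bonded, and the goal is to assemble a graph. The central target is the spanning line, which can serve as the tape of a Turing machine and underlies the universal constructions of [10].

For example, suppose one node starts as a *head* and the rest start *free*. The single rule

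$$(\text{head},\ \text{free},\ 0)\ \to\ (\text{inner},\ \text{head},\ 1), \tag{1}$$

whose third entry is the bit of the pair, builds a line. Collecting the free nodes one at a time takes $\Theta(n^2\log n)$ random interactions. One could instead grow many paths at once and join any two endpoints that meet. This takes only $\Theta(n^2)$ interactions, but an endpoint cannot tell the far end of its own path from the end of another, so the result is typically a union of several cycles. Can a protocol have the speed of the second method and the correctness of the first?

Michail and Spirakis [10] gave a leaderless protocol with $O(n^3)$ expected interactions and proved an $\Omega(n^2)$ lower bound. They asked for tight bounds, and whether more states allow faster protocols. Gąsieniec, Spirakis and Stachowiak [8] improved the upper bound to $O(n^2\log n)$ with high probability, and showed this to be optimal among guarantees with polynomially small failure probability. A lower bound of that kind does not constrain the expectation: waiting for one prescribed pair takes $O(n^2)$ interactions on average, but $\Omega(n^2\log n)$ with polynomially small probability. To our knowledge, $\Omega(n^2)$ has remained the best lower bound on the expected time. Bounded degree alone is not the obstacle, since with a leader a spanning binary tree takes $O(n\log n)$ interactions [7].

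We show that the logarithmic factor is unavoidable with a constant number of states, and that it disappears with slightly more than $\log n$ states. In a run of $o(n^2\log n)$ interactions, many edges are never scheduled again after they are created. If several endpoints share a state and their edges have this property, we can permute their futures without the protocol noticing, and most permutations disconnect the final graph. A protocol with $m$ states can therefore keep only $O(m)$ endpoints at work, apart from a small exceptional set. So few endpoints cannot absorb the population quickly. Edge switchings are a classical tool for random graphs [9]; here we apply them to the schedule.

Section 2 fixes the model. Sections 3 and 4 give the constructions, first with constantly many states (Theorem 3.1) and then with more (Theorem 4.1). Section 5 proves our main result, the lower bound (Theorem 5.1), and depends only on Section 2.

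## 2 Preliminaries

### 2.1 Notation

Write $h(s)=1+\frac12+\dots+\frac1s$, with $h(0)=0$. A *leaf* is a node of degree 1. A *spanning line* is a path through all nodes, and a *spanning ring* is a cycle through all nodes.

### 2.2 Network constructors

A *constructor* has a finite state set $Q$ and a transition function on $Q\times Q\times\{0,1\}$. A *configuration* assigns a state to each of $n\ge3$ nodes and a bit to each unordered pair. The pairs with bit 1 are the edges of a graph $G$, which is initially empty. In an *interaction*, a uniformly random ordered pair of distinct nodes applies the transition function to its two states and its bit. Our constructions use the order only to break ties between equal states, as the model of [10] permits.

A constructor is *leaderless* if all nodes start in the same state. It *has a leader* if one node starts in a special state. It is *uniform* if it does not depend on $n$.

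### 2.3 Stable construction

A configuration is *stable* if no sequence of interactions changes $G$. A constructor *stably builds a line* if, from every reachable configuration, it can reach a stable one in which $G$ is a spanning line. This is correctness under the fair scheduler of [10].

The *stabilization time* is the number of interactions until such a configuration is reached. There are finitely many configurations, so a finite expected stabilization time implies that the constructor stably builds a line. An execution has *converged* once $G$ has changed for the last time, which happens no later than stabilization. We prove upper bounds for stabilization and lower bounds for convergence.

### 2.4 Time model

Give each unordered pair an independent Poisson clock of rate 1, and let the pair interact whenever its clock *rings*. Each ring carries an independent random order of the two nodes, together with any random bits the transition needs. We call all these data the *schedule*, and write $G_t$ for the graph at time $t$. The expected number of interactions up to a stopping time $\tau$ is $\binom n2\mathbb E[\tau]$. In proofs, "time" refers to this continuous scale.

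We often use the following bound. Suppose a nonnegative integer quantity starts at $s_0$ and never increases. Suppose it decreases at rate at least $\lambda_s$ whenever it equals $s\ge1$ and some condition holds. Then the expected total time during which it is positive and the condition holds is at most $\sum_{s\le s_0}1/\lambda_s$.

The first lemma is the standard epidemic estimate [5].

**Lemma 2.1.** *Suppose that interacting nodes replace their values by the maximum of the two. Once some node has value at least $i$, all nodes do after expected time at most $2h(n)/n$. They do so within time $n^{-1/2}$ with probability $1-O(1/n)$.*

*Proof.* With $s$ informed nodes, another is informed at rate $s(n-s)$, and $\sum_{s<n}\frac1{s(n-s)}\le 2h(n)/n$. By Markov's inequality, each successive interval of length $4h(n)/n$ completes the epidemic with probability at least $1/2$. ∎

Given a time horizon $T$, a set of pairs selected at time $\tau\le T$ is *frozen* if none of its pairs rings in $(\tau,T]$.

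**Lemma 2.2.** *Let sets $P_1,P_2,\dots$ of at most $b$ pairs be selected at stopping times $\tau_1\le\tau_2\le\cdots$, each determined by the history up to its selection. Suppose that $P_i$ intersects an earlier $P_l$ only if some pair of $P_l$ rings in $(\tau_l,\tau_i]$. The process can be realized so that the following hold.*

1. *There are independent events $E_1,E_2,\dots$ of probability $e^{-bT}$ such that $P_i$ is frozen whenever $\tau_i\le T$ and $E_i$ occurs.*
2. *If the $P_i$ are distinct single pairs, then the successive waiting times between rings of $P_i$, starting at $\tau_i$, form row $i$ of an array of independent rate-1 exponential variables.*

*Proof.* Prepare in advance independent groups of $b$ clocks. At time $\tau_i$, discard the future of the clocks of $P_i$ and start clocks from group $i$ in their place. By the strong Markov property, the law of the schedule is unchanged. Let $E_i$ be the event that group $i$ is silent for its first $T$ time units. By hypothesis, no clock of $P_i$ is replaced again before a pair of $P_i$ rings, which gives (1). In the setting of (2), no clock is replaced twice. ∎

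## 3 Constant-state constructors build a line in $O(n^2\log n)$ expected interactions

The upper bound of [8] is stated with high probability. Here we give a short protocol for which the same bound holds in expectation.

**Theorem 3.1.** *A uniform leaderless constructor with 40 states stably builds a line with expected stabilization time $O(n^2\log n)$.*

Candidates race through a constant number of levels, as in level-based leader election [1, 11], using their own edges as slow timers, as in [8]. Losers dismantle their paths by the rule of [3].

Each node has a *level* in $\{0,\dots,7\}$ and one of five roles: free, tail, inner, live head or dead head. All nodes start free at level 0. At the start of an interaction, a live head whose partner has a higher level becomes dead, and both nodes take the larger level. Then the applicable rule below, if any, is executed.

- **R1.** Two free nodes of level 0 become adjacent, one as a tail and the other as a live head.
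- **R2.** A live head of level below 7 that meets its neighbor is *promoted* by one level.
- **R3.** A live head of level 7 that meets a free node becomes adjacent to it and turns inner. The free node becomes the live head.
- **R4.** When two live heads of level 7 meet, one becomes dead.
- **R5.** A dead head that meets its neighbor deletes their edge and becomes free. The neighbor becomes a dead head if it was inner, and free if it was a tail.

**Lemma 3.2.** *The graph always consists of isolated free nodes and of paths running from a tail through inner nodes to a head. After the first interaction, some live head has the largest level present. Each node takes part in R1 at most once.*

*Proof.* Every rule preserves the first claim. The first interaction creates a live head, and the largest level rises only when a live head is promoted. A live head of largest level can die only in R4, where another survives. Finally, dead heads have positive level, and hence so do all nodes freed by R5. ∎

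**Lemma 3.3.** *Let $B$ be the event that two different heads are promoted to level 7. Then $\Pr[B]=O(1/n)$.*

*Proof.* Put $\eta=n^{-1/2}$, and let $t_i$ be the time at which level $i$ first appears. By Lemma 2.1, with probability $1-O(1/n)$ every node has level at least $i$ by time $t_i+\eta$, for each $i\le7$. In that case all promotions to level $i$ occur in $[t_i,t_i+\eta]$.

Rule R1 creates at most $n/2$ edges, all distinct. Let $g_{a,1},g_{a,2},\dots$ be the waiting times between rings of the $a$-th such edge, starting at its creation. By Lemma 2.2(2), we may treat these as independent exponential variables.

While a head is live and below level 7, each ring of its edge either kills or promotes it. A head promoted to level 7 is therefore promoted at each of the first seven rings of its edge. If the heads of edges $a\ne b$ both achieve this, then $|g_{a,i}-g_{b,i}|\le2\eta$ for $i=2,\dots,7$. For fixed $a,b$ this has probability at most $(4\eta)^6$, and $n^2(4\eta)^6=O(1/n)$. ∎

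*Proof of Theorem 3.1.* Let $\theta$ be the first time at which all nodes have level 7. By Lemma 3.2, after the first interaction the largest level rises at rate at least 1 until it is 7. With Lemma 2.1, this gives $\mathbb E[\theta]=O(1)$. Rules R1 and R2 never apply after $\theta$, so $B$ is decided by then.

Suppose $B$ fails. At time $\theta$ there is one live head, and every other path is a single edge with a dead head. These edges disappear in expected time at most $h(n)$. The live head then absorbs the free nodes in expected time at most $h(n)$.

Suppose $B$ holds. With $p$ live heads, R4 occurs at rate $\binom p2$, so one live head remains after expected time at most 2. From then on, the number of nodes on dead paths decreases at rate at least 1 until it is zero. The remaining expected time is thus at most $2+n+h(n)$.

In both cases we end with a spanning line whose head is live and of level 7, which is stable. The expected time is $O(\log n)+\Pr[B]\cdot O(n)=O(\log n)$. ∎

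## 4 Constructors with more states build a line faster

We now grow $k$ paths in parallel, and use labels to join them without closing a cycle.

**Theorem 4.1.** *Let $n$ be sufficiently large and $2\le w\le k\le n^{1/4}$. A constructor with a leader and $O(kw)$ states stably builds a line with expected stabilization time*

$$O\!\left(n^2\Big(1+\frac{\log n}{k}+\frac{\log k}{w}\Big)\right).$$

*A nonuniform leaderless constructor achieves the same with $O(kw+\log n)$ states.*

Every node has a *phase* in $\{0,1,2,3\}$, initially 0. Each interaction begins by giving both nodes the larger phase. *Epoch $i$* is the period during which the largest phase is $i$. All nodes other than the leader start free.

In epoch 0, the leader starts with a token numbered 1. When an isolated holder of token $b$ meets a free node, they become adjacent as $\mathrm{tail}(b)$ and $\mathrm{head}(b)$, and the head takes the token. It hands the token, renumbered $b+1$, to the next free node it meets, which ceases to be free. When $\mathrm{head}(k)$ is created, the token vanishes and that node enters phase 1.

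The remaining rules are as follows. Free and inner nodes are called *carriers*, and each has a mailbox that starts empty.

- **Growth.** From phase 1 on, a $\mathrm{head}(a)$ that meets a free node becomes adjacent to it and turns inner. The free node becomes $\mathrm{head}(a)$. We regard this as the same head, having moved.
- **Join.** Let $a\le w$ and $a<b$. A $\mathrm{head}(a)$ that meets $\mathrm{tail}(b)$ becomes adjacent to it and turns inner, and the tail permanently becomes $\mathrm{beacon}(a,b)$. This is allowed from phase 2 on if $b>w$, and in phase 3 if $b\le w$.
- **Relay.** A $\mathrm{beacon}(a,b)$ overwrites the mailbox of each carrier it meets with $(a,b)$. A $\mathrm{head}(b)$ that meets a carrier holding $(a,b)$ is *relabeled* $\mathrm{head}(a)$, before any growth step in that interaction.
- **Timer.** The *pending* nodes are the free nodes in phase 1, and the tails with labels above $w$ in phase 2. The node $\mathrm{tail}(1)$ has a flag, initially down, which it lowers on meeting a node that is pending for its phase. When it meets $\mathrm{tail}(2)$ in phase 1 or 2, it raises the flag if the flag is down. Otherwise it lowers the flag and advances its phase.

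The timer is a streak counter in the sense of [2]. Both of its nodes remain tails throughout epochs 1 and 2. The construction uses $O(kw)$ states.

Say that a path *owns* label $b$ if it contains $\mathrm{tail}(b)$ or a beacon with second entry $b$.

**Lemma 4.2.** *After epoch 0, the graph consists of isolated free nodes and of paths running from a tail to a head. The tail of a path has the smallest label that the path owns. The path also owns the label of its head and both entries of each of its beacons.*

*Proof.* The claims hold when epoch 0 ends, and growth preserves them. In a join, the path of $\mathrm{head}(a)$ has tail label at most $a<b$. Hence $\mathrm{tail}(b)$ lies on a different path, all of whose labels are at least $b$. The joined path satisfies the claims. A relabeling from $b$ to $a$ requires that $\mathrm{beacon}(a,b)$ exist, so $a$ and $b$ have the same owner. ∎

A head is *stale* if its label differs from that of its tail. If $\mathrm{head}(b)$ is stale, then its path contains some $\mathrm{beacon}(a,b)$.

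**Lemma 4.3.** *The expected total time during which some head is stale is $O(1)$.*

*Proof.* An *episode* is a maximal interval during which a given head is stale with a given label. Each episode begins with a join or a relabeling. There are fewer than $k$ joins, and relabeling lowers a label, so there are at most $k^2$ episodes.

Consider an episode of $\mathrm{head}(b)$, and let $c$ count the carriers holding the message $(a,b)$ of the corresponding beacon. There are at least $n-2k$ carriers, so $c$ rises by one at rate at least $n-2k-c$. It falls by one at rate at most $2kc$, through other beacons or through growth. The episode ends at rate at least $c$.

Put $c_0=\lceil\sqrt n\rceil$. For large $n$ we have $n-2k-c_0\ge n/2$ and $8kc_0\le n$. Define

$$W=\frac4n\max(c_0-c,0)+\frac2{c_0}$$

during the episode, and $W=0$ afterwards. If $c<c_0$, the drift of $W$ is at most $-2+1$. If $c\ge c_0$, it is at most $1-2$. The expected length of the episode is therefore at most $\max W=O(n^{-1/2})$. Since $k^2\le\sqrt n$, the lemma follows. ∎

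The next lemma shows that the timer leaves little work undone.

**Lemma 4.4.** *For $i\in\{1,2\}$, let $\mu_i$ be the expected length of epoch $i$, and let $z_i$ be the number of nodes pending for phase $i$ when it ends. Then $\mathbb E[h(z_i)]\le\mu_i$.*

*Proof.* The number of pending nodes never increases during the epoch. If $z_i\ge s$, then after some raising of the flag, $\mathrm{tail}(1)$ met $\mathrm{tail}(2)$ before meeting any pending node, while at least $s$ nodes were pending. For each raising, this has probability at most $1/(s+1)$.

Raisings occur at rate at most 1, so their expected number is at most $\mu_i$. Hence

$$\mathbb E[h(z_i)]=\sum_{s\ge1}\frac{\Pr[z_i\ge s]}{s}\le\sum_{s\ge1}\frac{\mu_i}{s(s+1)}=\mu_i.\qquad∎$$

To remove the leader, we pool weights in binary, a device also used for counting [6].

**Lemma 4.5.** *Using $O(\log n)$ additional states, a nonuniform leaderless constructor creates the token in expected time $O(1)$, and never creates a second one.*

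*Proof.* Choose $\ell$ with $24\le n/2^\ell<48$. Every node starts free with weight 1. Two free nodes of phase 0 pool their weights if these are equal or are both at least $2^\ell$. The heavier node takes the sum, and the other gets weight 0. A node whose weight exceeds $n/2$ takes token 1.

A node discards its weight when it ceases to be free or leaves phase 0. Thus at most one token is created. There are $O(\log n)$ possible weights, and nodes that hold weights have empty mailboxes, so the state cost is additive.

For $0\le i<\ell$, let $x_i$ count the nodes of weight $2^i$, and put

$$y_i=\frac{n}{12}\,2^{-i}\,2^{-(\ell-i)/4}.$$

Then $y_i\ge2$ and $\sum_i2^iy_i<n/2$. Two weights $2^i$ are pooled at most $n/2^{i+1}$ times in total. Before the token appears, this happens at rate at least $y_i^2/4$ whenever $x_i\ge y_i$. The expected time spent with $x_i\ge y_i$ is therefore at most

$$\frac{n}{2^{i+1}}\cdot\frac4{y_i^2}\le12\cdot2^{-(\ell-i)/2},$$

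and these bounds sum to $O(1)$.

At any other time before the token appears, the weights of size at least $2^\ell$ sum to more than $n/2$. There are then at least two of them, so two are pooled at rate at least 1. Fewer than 48 such poolings are possible. ∎

*Proof of Theorem 4.1.* Once the token exists, epoch 0 consists of $2k-1$ steps, each of rate at least $n-2k$. Its expected length is $O(1)$.

Call a later configuration *ready* if all nodes have the same phase and no head is stale. By Lemmas 2.1 and 4.3, the expected total time spent in later configurations that are not ready is $O(1)$. It remains to bound the ready time.

In epoch 1 there are $k$ heads, so $s$ free nodes are absorbed at rate $ks$. When none remain, at most two rings of the timer pair end the epoch. Thus $\mu_1=O(1+\log n/k)$.

In epoch 2, a ready configuration has heads labeled $1,\dots,w$, so $r$ pending tails are joined at rate $wr$. In the same way, $\mu_2=O(1+\log k/w)$.

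Epoch 3 begins with at most $z_1$ free nodes, and with $z_2$ tails labeled above $w$. A ready configuration contains $\mathrm{head}(1)$, so each of these two counts decreases at a rate at least its value. The number $p$ of tails labeled at most $w$ decreases at rate $\binom p2$. The expected ready time until no free node and only one tail remains is therefore at most

$$\mathbb E[h(z_1)]+\mathbb E[h(z_2)]+2\le\mu_1+\mu_2+2.$$

The graph is then a spanning line, and neither growth nor joining can apply again. Lemma 4.5 gives the leaderless version. ∎

**Corollary 4.6.** *With a leader and $3\le m\le\log n/\log\log n$ states, a line can be stably built in $O(n^2\log n/m)$ expected interactions. Without a leader, $O(\log n\log\log n)$ states suffice for $O(n^2)$ expected interactions.*

*Proof.* For the first claim, take $w=2$ and $k=\Theta(m)$, and note that $\log m=O(\log n/m)$. If $m$ is below the constant number of states that this requires, use rule (1). For the second claim, take $k=\lceil\log n\rceil$ and $w=\lceil\log\log n\rceil$. ∎

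## 5 Limitations of constructors with few states

Throughout this section, the constructor may depend on $n$, have randomized transitions, and start from any assignment of node states. Its initial graph is empty, and it need not be correct in every execution. A *target* is a spanning line or a spanning ring.

**Theorem 5.1.** *For every $\varepsilon>0$ there are $c>0$ and $n_0$ such that the following holds for all $n\ge n_0$ and all $m$. A constructor with $m$ states converges to a target within $c\,n^2(1+\frac{\ln n}{m})$ interactions with probability at most $\varepsilon$.*

Fix an integer $j\ge2$, and set

$$T=\frac{\ln n}{10j^2m},\qquad L=2jm,\qquad M=\lceil n^{1/5}\rceil.$$

Let $S$ be the event that $G_T$ is a target. We show that $S$ is unlikely, first when the execution has many groups of indistinguishable leaves, and then when it has few.

### 5.1 Traps

The following bookkeeping is part of the analysis and is invisible to the protocol. Initially no node is *retired*. After each interaction up to time $T$, we repeatedly set *traps* $(U,N)$ of the following two kinds for as long as possible, choosing the first available one in a fixed order.

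- A **fork** has $U=\{u\}$ for an unretired node $u$ of degree at least 3. The set $N$ consists of three neighbors of $u$.
- A **bundle** has a set $U$ of $j$ unretired, pairwise nonadjacent leaves in the same state. The set $N$ consists of their neighbors.

Setting a trap retires all nodes of $U\cup N$, of which there are at most $2j$. Its *pairs* are those with one node in $U$ and one in $N$, of which there are at most $j^2$. The trap is *frozen* if this set of pairs is frozen. We write $(U_i,N_i)$ for the $i$-th trap, $P_i$ for its pairs and $\tau_i$ for the time at which it is set.

**Observation 5.2.** *The set $U_i$ is disjoint from $U_l\cup N_l$ for all $l<i$, so the sets $P_i$ are pairwise disjoint. Between interactions, every node of degree at least 3 is retired, and there are fewer than $L$ unretired leaves.*

*Proof.* The nodes of $U_i$ are unretired when selected, and every pair of $P_i$ contains one of them. An unretired node of degree at least 3 would give another fork. Leaves induce a graph of maximum degree at most 1, so $2j-1$ unretired leaves in one state would contain another bundle. ∎

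### 5.2 Switching at a frozen trap

We first count the ways of reattaching $j$ edges that yield a target.

**Lemma 5.3.** *Let $u_1,\dots,u_j$ be distinct nodes of a graph $H$. Let $a_1,\dots,a_j$ be nodes outside this set, not necessarily distinct, with no edge of $H$ joining any $u_r$ to any $a_s$. For a uniformly random permutation $\sigma$, the graph*

$$H_\sigma=H+\{u_{\sigma(r)}a_r:1\le r\le j\}$$

*is a target with probability at most $\sqrt{2/j}$.*

*Proof.* Assume that some $H_\sigma$ is a target, since otherwise there is nothing to prove. Each node has the same degree in all the graphs $H_\sigma$. If the target is a line, add to $H$ an auxiliary edge between its two endpoints, allowing parallel edges. Every $H_\sigma$ that was a target now becomes a single spanning cycle.

Now $H$ is a cycle with $j$ edges removed. It consists of $j$ paths, where a one-node path counts as having two ends. There are $j$ ends of type $u$ and $j$ of type $a$, and $\sigma$ matches the two types uniformly at random.

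Let $p_r$ be the largest probability of obtaining a single cycle from any system of $r$ paths with $r$ ends of each type. Both $p_1\le\sqrt2$ and $p_2\le1$ are trivial. For $r\ge3$, reveal the matching one edge at a time.

If some path has ends of both types, reveal the partner of its $u$-end. With probability $1/r$ the path closes on itself and we fail. Otherwise a system of $r-1$ paths remains.

If no path has ends of both types, then revealing any edge creates such a path, in a system of $r-1$ paths. The previous case then applies. Therefore

$$p_r\le\max\left\{\frac{r-1}{r}\,p_{r-1},\ \frac{r-2}{r-1}\,p_{r-2}\right\}.$$

The bound $p_r\le\sqrt{2/r}$ follows by induction, using $r-1\le r$ and $r(r-2)\le(r-1)^2$. ∎

**Lemma 5.4.** *The probability that $S$ holds and some trap is frozen is at most $\sqrt{2/j}$.*

*Proof.* A frozen fork leaves a node of degree at least 3 at time $T$, which excludes $S$. Let $A_i$ be the event that trap $i$ is a bundle and is the first frozen trap. These events are disjoint, so it suffices to prove

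$$\Pr[S\cap A_i]\le\sqrt{2/j}\,\Pr[A_i].$$

Fix $i$. For each permutation $\sigma$ of $\{1,\dots,j\}$, define a map $\Theta_\sigma$ on schedules as follows. If trap $i$ exists and is a bundle, write $U_i=\{u_1,\dots,u_j\}$ in a fixed order of the nodes. Let $\pi$ send $u_r$ to $u_{\sigma(r)}$ and fix every other node. Then $\Theta_\sigma$ applies $\pi$ to the node names in every ring after $\tau_i$. All other schedules are left unchanged.

The permutation $\pi$ is determined by the history up to $\tau_i$. By the strong Markov property and the symmetry of the clocks, $\Theta_\sigma$ preserves the law of the schedule.

The event $A_i$ is invariant under $\Theta_\sigma$. Indeed, the first $i$ traps are unchanged. By Observation 5.2, $\pi$ fixes each pair of every earlier trap, and it maps $P_i$ onto itself. So the frozen status of each of the first $i$ traps is unchanged too.

Now take a schedule in $A_i$. Let $a_r$ be the neighbor of $u_r$ at time $\tau_i$, and put

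$$F=\{u_ra_r:1\le r\le j\},\qquad H=G_T-F.$$

Since $P_i$ is frozen, $H$ contains no pair of $P_i$. Let $C$ be the configuration at time $\tau_i$ with the edges of $F$ removed. In $C$ the nodes of $U_i$ are isolated and share a state, so $\pi(C)=C$.

Neither the original nor the permuted schedule rings a pair of $F$ in $(\tau_i,T]$. Under either schedule, the actual run is therefore the run from $C$ with $F$ added throughout. From $C$, the original schedule produces $H$, so the permuted schedule produces $\pi(H)$. The actual graph at time $T$ under the permuted schedule is thus

$$\pi(H)+F\ \cong\ H+\pi^{-1}(F)=H_{\sigma^{-1}}.$$

By Lemma 5.3, this is a target for at most a $\sqrt{2/j}$ fraction of the permutations. Averaging over $\sigma$ gives

$$\Pr[S\cap A_i]=\mathbb E\left[\mathbf 1_{A_i}\cdot\frac1{j!}\sum_\sigma\mathbf 1_S\circ\Theta_\sigma\right]\le\sqrt{2/j}\,\Pr[A_i].\qquad∎$$

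An *activation* is an interaction that creates an edge. Call an execution *quiet* if, up to time $T$, fewer than $M$ traps are set and each node takes part in fewer than $3M$ activations.

**Lemma 5.5.** *The probability that $S$ holds and the execution is not quiet is at most $\sqrt{2/j}+(3n+1)e^{-n^{1/10}}$.*

*Proof.* We have $e^{-j^2T}\ge n^{-1/10}$. By Observation 5.2 and Lemma 2.2(1), the probability that at least $M$ traps are set and none is frozen is at most

$$(1-n^{-1/10})^M\le e^{-n^{1/10}}.$$

Lemma 5.4 covers the case that some trap is frozen.

Next fix a node $v$, and select each pair containing $v$ whenever it is activated. A pair can be selected again only at a later ring of its own, so Lemma 2.2(1) applies with $b=1$. Divide the first $3M$ selections into three groups of $M$. Except with probability $3e^{-n^{1/10}}$, either there are fewer than $3M$ selections or each group contains a frozen one.

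Three frozen selections are three distinct edges at $v$ in $G_T$, which excludes $S$. A union bound over $v$ finishes the proof. ∎

### 5.3 A linear potential function

Let $\Phi_t$ be the number of isolated nodes plus the number of leaves of $G_t$. Then $\Phi_0=n$, and $S$ implies $\Phi_T\le2$. This potential decreases only when a leaf gains an edge, and then by at most 2. In particular, deleting edges or pairing up isolated nodes never decreases it.

**Lemma 5.6.** *The probability that $S$ holds and the execution is quiet is $O(jn^{-2/5})$.*

*Proof.* Call an activation *regular* if, just before it, one of its nodes is an unretired leaf and the other has degree at most 1. By Observation 5.2, regular activations occur at rate at most $L\Phi_t$.

Let $D_t$ count the irregular activations up to time $t$ that decrease $\Phi$. Each of them involves a leaf. Either this leaf is already retired, or its partner reaches degree at least 3 and is retired immediately afterwards, if it was not before. So each one involves a node that is retired by time $T$. In a quiet execution there are at most $2jM$ such nodes, and hence $D_T\le6jM^2$.

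Put $\Psi_t=\Phi_t+2D_t$. This quantity decreases only at regular activations, so it decreases at rate at most $L\Psi_t$, and by at most 2 each time. The drift of $1/(\Psi_t+4)$ is therefore at most

$$L\Psi_t\left(\frac1{\Psi_t+2}-\frac1{\Psi_t+4}\right)\le\frac{2L}{\Psi_t+4}.$$

We have $2LT=\frac{2}{5j}\ln n\le\frac15\ln n$. Dynkin's formula and Grönwall's inequality give

$$\mathbb E\left[\frac1{\Psi_T+4}\right]\le\frac{e^{2LT}}{n+4}\le n^{-4/5}.$$

If $S$ holds and the execution is quiet, then $\Psi_T+4\le6+12jM^2$. By Markov's inequality, this has probability at most $(6+12jM^2)\,n^{-4/5}=O(jn^{-2/5})$. ∎

### 5.4 Impossibility of fast convergence

*Proof of Theorem 5.1.* We may assume $\varepsilon<1$. Take $j=\lceil32/\varepsilon^2\rceil$. By Lemmas 5.5 and 5.6, $\Pr[S]\le\varepsilon/2$ for all large $n$, uniformly in $m$.

First suppose $m\le\ln n$. The number of interactions up to time $T$ is Poisson with mean $\lambda=\binom n2T\ge\binom n2/(10j^2)$. For large $n$, it is at least $\lambda/2$ except with probability $\varepsilon/2$. If it is at least $\lambda/2$ and the execution converges to a target within $\lambda/2$ interactions, then $S$ holds. Such convergence therefore has probability at most $\varepsilon$. Since $\ln n/m\ge1$, we have $\lambda/2\ge c\,n^2(1+\ln n/m)$ for a constant $c$ depending only on $\varepsilon$.

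Now suppose $m>\ln n$. Here the bottleneck argument of [10] suffices. Consider a graph that is not a target but becomes one when a single pair is flipped.

- If the flip is an insertion, the graph has $n-2$ edges and consists of two paths. At most four insertions work.
- If the flip is a deletion, the graph has at least $n$ edges and a node of degree 3. At most three deletions work.

The two cases are exclusive, so each interaction produces the first target with probability at most $4/\binom n2$. The probability of seeing a target within $2cn^2$ interactions is then at most $\varepsilon$, once $c$ is small enough. ∎

Taking $\varepsilon=1/2$ gives an $\Omega(n^2(1+\log n/m))$ lower bound on the expected convergence time. Together with Theorem 3.1 and Corollary 4.6, this yields the following.

**Corollary 5.7.** *For stably building a spanning line, the following hold for both convergence and stabilization.*

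1. *With a constant number of states, the optimal expected number of interactions is $\Theta(n^2\log n)$, with or without a leader.*
2. *With a leader and $3\le m\le\log n/\log\log n$ states, it is $\Theta(n^2\log n/m)$.*
3. *The least number of states that permits $O(n^2)$ expected interactions is $\Omega(\log n)$ and $O(\log n\log\log n)$, with or without a leader.*

## 6 Conclusion

With constantly many states, no protocol forms a line asymptotically faster than a single head collecting the nodes one by one. Endpoints that share a state cannot safely work in parallel, so the number of states limits the parallelism. With a leader, labeled endpoints attain this limit for up to $\log n/\log\log n$ states.

We have not determined whether $O(\log n)$ states suffice for $O(n^2)$ expected interactions, nor the leaderless complexity when the number of states is unbounded but sublogarithmic. For the ring we have proved only the lower bound. Finally, our argument uses the fact that every frozen edge appears in the output. *Can constant-state nodes build a line in $O(n^2)$ expected interactions if pairs may hold auxiliary states that are not part of the output?*
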